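# The sharp stability constant for the Payne–Pólya–Weinberger sum inequality in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ball maximizes $(\lambda_2+\dots+\lambda_{n+1})/\lambda_1$ for the Dirichlet Laplacian in $\mathbb R^n$, and the deficit controls the squared splitting of the $n$ ratios. Huang, Song, Zhou and Zou computed the best constant $A_n$ in this estimate for infinitesimal splittings, and asked how the best global constant $B_n$ compares with it as $n\to\infty$. We prove that $B_n/A_n\to5/6$. This also gives the asymptotics of the largest power mean of the ratios which is maximized by the ball. The main step is a version of the sum inequality in which $n$ is replaced by an effective dimension, defined through the third moment of the spectral gaps.

## 1 Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a nonempty bounded open set, and let $0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of
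$$\Delta u+\lambda u=0\ \text{ in }\Omega,\qquad u\in H^1_0(\Omega).$$
We put $r_i=\lambda_{i+1}/\lambda_1$ for $1\le i\le n$, denote the mean of these ratios by $\bar r$, and set
$$T(\Omega)=\sum_{i=1}^n(r_i-1),\qquad D(\Omega)=\sum_{i=1}^n(r_i-\bar r)^2 .$$
With $j_{\nu,k}$ the $k$-th positive zero of the Bessel function $J_\nu$, we define for real $N\ge2$
$$a_N=j_{N/2-1,1}^2,\qquad g_N=a_{N+2}-a_N,\qquad \kappa_N=\frac{Ng_N}{a_N}.$$
Thus $T=\kappa_n$ for a ball. Payne, Pólya and Weinberger [9] conjectured for $n=2$ that
$$\delta(\Omega):=\kappa_n-T(\Omega)\ge0 .\tag{1.1}$$
Ashbaugh and Benguria proved the corresponding bound for $r_1$ in [1] and formulated (1.1) for all $n$ in [2]. The harmonic mean of the gaps was treated by Li, Tang and Zhang [7]. Very recently, (1.1) was proved in all dimensions by Chen and Yang [4] and by Huang, Song, Zhou and Zou [6].

This paper is concerned with the best constant in the quantitative form of (1.1),
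$$B_n=\inf\Big\{\frac{\delta(\Omega)}{D(\Omega)}\;:\;\Omega\subset\mathbb R^n,\ D(\Omega)>0\Big\}.$$
By [6, Theorem 1.2], the best constant in the limit $D\to0$ is
$$A_n=\frac{a_n}{4a_{n+2}}\Big(\frac{n+2}{n}a_n-\frac n{n+2}a_{n+2}-4\Big).$$
Moreover $cn^{1/3}\le B_n\le A_n\le Cn^{1/3}$. The behaviour of $B_n/A_n$ as $n\to\infty$ is posed as an open problem in [6, Section 1.3].

To state the answer, let $\alpha=3.7115\ldots$ be the lowest Dirichlet eigenvalue of $-\partial_t^2+2t$ on $(0,\infty)$. It equals $2^{2/3}$ times the modulus of the first zero of the Airy function. If $T(\Omega)>0$, we call
$$N(\Omega)=T(\Omega)^{3/2}\Big(\sum_{i=1}^n(r_i-1)^3\Big)^{-1/2}$$
the *effective dimension* of $\Omega$. Hölder's inequality gives $N(\Omega)\le n$, with equality exactly when $D(\Omega)=0$.

**Theorem 1.1.**

(i) *There are absolute constants $n_0,C$ such that, if $n\ge n_0$ and $T(\Omega)\ge3$, then*
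$$T(\Omega)\le\kappa_{N(\Omega)}+C\,D(\Omega).\tag{1.2}$$

(ii) *Fix $p\in(\frac12,1)$. The spheroids $\mathcal E_p=\{p^2x_1^2+x_2^2+\dots+x_n^2<1\}$ satisfy*
$$\frac{\delta(\mathcal E_p)}{A_nD(\mathcal E_p)}\to\frac{2+p}3\qquad\text{as }n\to\infty .$$

(iii) *We have*
$$\lim_{n\to\infty}\frac{B_n}{A_n}=\frac56,\qquad\text{that is,}\qquad B_n\sim\frac{5\alpha}{36}\Big(\frac n2\Big)^{1/3}.$$

The difference $\kappa_n-\kappa_{N(\Omega)}$ has order $n^{1/3}D(\Omega)$, so the last term in (1.2) is of lower order. By (ii) and (iii), the optimal constant is approached by spheroids whose axis ratio tends to $2:1$. In particular, its asymptotics is the same among convex domains.

The number $5/6$ results from two effects. By (1.2), lowering one gap by a factor $p$ is the cheaper, relative to $D$, the smaller $p$ is. But a direction with gap $\gamma$ also carries an excited state with gap close to $2\gamma$. For $p<\frac12$ this state enters the first $n+1$ eigenvalues. We do not determine $B_n$ for any fixed $n$.

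Let $q_n^*$ be the supremum of the exponents $q\ge1$ for which the ball maximizes $\sum_ir_i^q$. Since $q_n^*=1+2B_n+O(n^{-1/3})$ by [6, (1.10)], we obtain the following.

**Corollary 1.2.** *As $n\to\infty$,*
$$q_n^*\sim\frac{5\alpha}{18}\Big(\frac n2\Big)^{1/3}=0.818\ldots\,n^{1/3}.$$

The closest earlier result is the bound $B_n\ge cn^{1/3}$ of [6], whose proof is computer-assisted. From that paper we take the choice of coordinates in Lemma 2.3. We also follow it in transplanting the trial functions of [1] to an ellipsoid determined by the gaps, and in completing a square in the ground state equation, a device which [6] attributes to Song and Zhang.

To reach the sharp constant, we use the radial functions of a ball of dimension $N(\Omega)$. We also correct the vector field in the square so that the largest anisotropic term cancels identically. The square then controls the remaining errors. It shows in addition that the ground state is nearly Gaussian in most directions with a small gap, which yields the excited states mentioned above. No numerical computation is needed.

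Section 2 contains the estimates for radial functions. In Section 3 we expand the eigenvalues of spheroids. Section 4 proves the estimate behind (1.2), and Section 5 bounds the number of small gaps. The proof of Theorem 1.1 is completed in Section 6.

## 2 Preliminaries and Notations

The letters $c,C$ denote positive constants independent of the dimension and of $\Omega$. Dimensions are always assumed to be large.

**Lemma 2.1.** *As $N\to\infty$, we have $a_N=N^2/4+O(N^{4/3})$, $\ g_N-N\sim\frac{4\alpha}3(N/2)^{1/3}$, and*
$$\kappa_N=4-\frac{4\alpha}3\Big(\frac N2\Big)^{-2/3}+O(N^{-1}),\qquad\frac{d\kappa_N}{dN}=\frac{4\alpha}9\Big(\frac N2\Big)^{-5/3}+O(N^{-2}).$$
*Moreover, $A_n\sim\frac\alpha6(n/2)^{1/3}$.*

*Proof.* For fixed $k$ there is a complete asymptotic expansion
$$j_{\nu,k}^2\sim\nu^2+\alpha_k\nu^{4/3}+\dots\tag{2.1}$$
in powers of $\nu^{-2/3}$, with $\alpha=\alpha_1<\alpha_2<\dots$; see [8, §10.21(vii)]. The number $j_{\nu,1}^2$ is the first Dirichlet eigenvalue of
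$$h_\nu=-\partial_s^2+(\nu^2-\tfrac14)s^{-2}\quad\text{on }(0,1),$$
so it is concave in $\nu^2$. Its derivative therefore lies between the two difference quotients with step $\nu^{-M}$, for any $M$. Hence (2.1) may be differentiated once term by term when $k=1$. The assertions follow by substitution. ∎

Fix a real $N$ and write $a=a_N$, $g=g_N$. The function
$$U_N(z)=\prod_{k\ge1}\Big(1-\frac z{\beta_{N,k}}\Big),\qquad\beta_{N,k}=\frac{j^2_{N/2-1,k}}{a_N},$$
solves $4zU''+2NU'+aU=0$. On $[0,1]$, let $\varphi$ be the multiple of $U_{N+2}/U_N$ with $\varphi(1)=\sqrt N$. For $z\ge1$, put $\varphi=\sqrt{N/z}$. We define
$$q=-\frac{2z\varphi'}\varphi,\qquad\chi=N-z\varphi^2,$$
$$H_0=\varphi^2(gz-N+2q-q^2),\qquad H_1=\varphi^2\big(q-\tfrac12q^2\big).$$
For $0<z<1$ we also set
$$s=N^{2/3}(1-z),\qquad y=-\frac{2U_N'}{U_N},\qquad B=y-\frac{\chi'}\chi-\frac N{2z},$$
$$f_1=z\chi B',\qquad f_2=\frac{z\chi'^2}\chi .$$
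The equations for $U_N$ and $U_{N+2}$ give
$$Ny+2zy'-zy^2=a,\qquad4z\varphi''+(2N+4)\varphi'-2y(\varphi+2z\varphi')+g\varphi=0 .$$
From these one obtains successively
$$2z\chi''+(N-2zy)\chi'=H_0,\tag{2.2}$$
$$\chi\Big(\frac{N^2}{4z}-\frac Nz-zB^2\Big)+2f_1=a\chi-H_0+f_2 .\tag{2.3}$$
Finally, put $H_*=N(g-N+1)$. By Lemma 2.1, $H_*$ is comparable to $N^{4/3}$.

**Lemma 2.2.** *For $0<z<1$ the following hold.*

(i) *$N\le\varphi^2\le eN$ and $0\le q\le z$. Also $c\min(s,s^2)\le\chi\le Cs^2$ and $\chi'^2\le CN^{4/3}\chi$.*

(ii) *At $z=1$ the functions $H_0,H_1,f_1,f_2$ have the values $H_*,N/2,H_*/3,H_*/3$. Each of them satisfies*
$$|f(z)-f(1)|\le CN^{4/3}(\chi+\sqrt\chi)/z .$$
*For $H_0$ and $H_1$ one also has $|f(z)-f(1)|\le CN^{4/3}s$.*

(iii) *$\chi|B|\le CN(z+\chi/z)$. If $z\ge\frac12$, then $|(1-z)B-4|\le C(s+s^2)$.*

*Proof.* The product formula gives $y=2/(1-z)+y_0$, where $y_0=2\sum_{k\ge2}(\beta_{N,k}-z)^{-1}$. Expanding the Riccati equation at $z=1$, we find
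$$0<y_0\le y_0(1)=\frac N2,\qquad0<y_0'\le y_0'(1)=\frac{a-N^2/4-2N}6\le CN^{4/3}.\tag{2.4}$$

As in [1], we use that $\beta_{N+2,k}<\beta_{N,k}$ for $k\ge2$. This follows from Watson's formula [8, §10.21(iv)],
$$\partial_\nu\log j_{\nu,k}=2\int_0^\infty K_0(2j_{\nu,k}\sinh t)e^{-2\nu t}\,dt .$$
Hence
$$\sigma:=-\frac{\varphi'}\varphi=\sum_{k\ge2}\int_{\beta_{N+2,k}}^{\beta_{N,k}}\frac{d\tau}{(\tau-z)^2}$$
is positive together with all its derivatives. By (2.4) for $N$ and $N+2$, we have $\sigma(1)=\frac12$. This proves the bounds for $\varphi$ and for $q=2z\sigma$.

Next,
$$\chi'=-\varphi^2(1-q),\qquad\chi''=\varphi^2\big(q'+2\sigma(1-q)\big)>0 .$$
Letting $z\to1$ in (2.2) gives $\chi''(1)=H_*/6$, so $\sigma'(1)\le CN^{1/3}$. By (2.1), $\sigma''(1)\le3\sigma'(1)/(\beta_{N+2,2}-1)\le CN$. Consequently
$$\chi(1)=\chi'(1)=0,\qquad0<\chi''\le CN^{4/3},\qquad\chi''=\tfrac16H_*(1+O(s)).\tag{2.5}$$
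Integration and convexity give the bounds on $\chi$. Moreover $\chi'^2=2\int_z^1|\chi'|\chi''\le CN^{4/3}\chi$, which completes (i).

By (2.5) and (i), the functions $f_2$, $z\chi''$ and $2z\chi/(1-z)^2$ differ by $O(N^{4/3}\min(s,1))$ from $H_*/3$, $H_*/6$ and $H_*/6$, respectively. Since
$$f_1=\frac{2z\chi}{(1-z)^2}-z\chi''+f_2+z\chi y_0'+\frac{N\chi}{2z},$$
we get (ii) for $f_1$ and $f_2$. For $H_0$ and $H_1$ it follows from $\varphi^2-N\le CN(1-z)$, $\ 1-q\le CN^{1/3}(1-z)$ and $s\le C(\chi+\sqrt\chi)$.

Part (iii) follows from (2.4), (2.5), (i) and the inequality $\chi\le(1-z)|\chi'|$. ∎

We close this section with two facts from [6, Lemmas 2.2 and 3.1]. The first is proved there by the Borsuk–Ulam theorem. The second follows from the coordinate test of [9] and Yang's inequality.

**Lemma 2.3.** *Let $u\ge0$ be a first eigenfunction of $\Omega$ with $\|u\|_2=1$, extended by zero.*

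(i) *There are Cartesian coordinates such that, for $1\le i\le n$ and every locally Lipschitz function $F$ vanishing on $\{x_i=0\}$,*
$$(\lambda_{i+1}-\lambda_1)\int F^2u^2\le\int|\nabla F|^2u^2 .$$

(ii) *$T(\Omega)\le4$ and $n(r_n-1)\le9$.*

We also use the standard identity
$$\int|\nabla(Fu)|^2=\lambda_1\int|F|^2u^2+\int|\nabla F|^2u^2 .\tag{2.6}$$

## 3 Expansion of the eigenvalues of spheroids

Fix $p\in(\frac12,1)$ and put $R(x)=\sqrt{1-p^2x^2}$. Let $E_0(\nu)\le E_1(\nu)\le\dots$ be the Dirichlet eigenvalues of
$$-\partial_x^2-\partial_\varrho^2+(\nu^2-\tfrac14)\varrho^{-2}\quad\text{on }\{0<\varrho<R(x)\}.$$
Their asymptotics is of whispering gallery type; see [3], and [5] for spheroids. We include the derivation because a complete expansion is needed.

**Proposition 3.1.** *Let $b=\frac\alpha2\big(p+\frac13p^3\big)$. For $m=0,1,2$ there is a complete asymptotic expansion*
$$E_m(\nu)-j_{\nu,1}^2\sim(2m+1)\big(p\nu+b\nu^{1/3}\big)+\sum_{l\ge0}c_{m,l}\,\nu^{-l/3}.$$

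*Proof.* The unitary substitution $R^{-1/2}w(x,\varrho/R)$ turns the quadratic form into
$$\int\Big(\big\|\partial_xw-\tfrac{R'}R\mathcal Aw\big\|^2+R^{-2}\langle h_\nu w,w\rangle\Big)dx,\qquad\mathcal A=s\partial_s+\tfrac12,$$
with norms taken in $L^2(0,1)$.

We begin with a rough lower bound. The operator $K=h_\nu-\nu^2+\frac14$ satisfies $\|\mathcal Aw\|^2\le\|\partial_sw\|^2\le\langle Kw,w\rangle$. For small $\varepsilon,x_0>0$, the form is therefore at least
$$\int\Big((\nu^2-\tfrac14)(1+p^2x^2)\|w\|^2+\langle Kw,w\rangle\Big)dx+\int_{|x|<x_0}\Big((1-\varepsilon)\|\partial_xw\|^2-\frac C\varepsilon x^2\langle Kw,w\rangle\Big)dx .$$
This form decouples in the eigenbasis of $K$. If $x_0^2/\varepsilon$ is small, then by (2.1) every component but the first has energy at least $j_{\nu,1}^2+c\nu^{4/3}$. The first component gives a semiclassical harmonic oscillator. Letting $\varepsilon\to0$, we obtain for each fixed $m$
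$$E_m(\nu)\ge j_{\nu,1}^2+(2m+1-o(1))\,p\nu .\tag{3.1}$$

Now put $h=\nu^{-1/3}$, $x=h^{3/2}X$ and $s=1-h^2t$. After subtracting $\nu^2$ and multiplying by $h^4$, the operator has a formal expansion $\sum_lh^lL_l$ with polynomial coefficients. The first terms are
$$L_0=-\partial_t^2+2t,\qquad L_1=-\partial_X^2+p^2X^2,$$
$$L_2=3t^2+p^2(2X\partial_X+1)\partial_t,\qquad L_3=p^2X^2L_0-p^4X^2\partial_t^2 .$$
Let $\psi(t)$ be the normalized ground state of $L_0$, and let $w_0$ be its product with the $m$-th normalized eigenfunction of $L_1$. We seek a formal eigenfunction $\sum h^lw_l$ with eigenvalue $\sum h^le_l$, where $e_0=\alpha$ and $e_1=(2m+1)p$.

At order $l\ge2$, solvability in $t$ is an equation $(L_1-e_1)\langle w_{l-1},\psi\rangle=\dots$ in the variable $X$. Solvability of this equation determines $e_l$. Thus all $w_l$ can be found in the Schwartz class, with $w_l=0$ at $t=0$.

Since $\langle\psi',\psi\rangle=0$, we get $w_1=0$ and $e_2=3\langle t^2\psi,\psi\rangle$. The virial identity $\|\psi'\|^2=\alpha/3$ then gives
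$$e_3=\langle L_3w_0,w_0\rangle=\frac{2m+1}{2p}\Big(p^2\alpha+\frac{p^4\alpha}3\Big)=(2m+1)b .$$
The same computation without the variable $X$ shows that $j_{\nu,1}^2=\nu^2+\alpha\nu^{4/3}+e_2\nu^{2/3}+O(1)$.

Truncating the series and cutting off gives quasimodes of arbitrary order. By (3.1), the eigenvalues which they detect for $m=0,1,2$ are $E_0,E_1,E_2$. ∎

**Corollary 3.2.** *Theorem 1.1(ii) holds.*

*Proof.* Let $\nu=(n-3)/2$, so that $j_{\nu,1}^2=a_{n-1}$. The eigenvalues of $\mathcal E_p$ are the numbers $E_m(\nu+l)$, each with the multiplicity of the spherical harmonics of degree $l$ on $S^{n-2}$.

The three numbers $E_1(\nu)$, $E_0(\nu+1)$, $E_2(\nu)$ exceed $E_0(\nu)$ asymptotically by $2p\nu$, $2\nu$, $4p\nu$. As $\frac12<p<1$, we have for large $n$
$$\lambda_1=E_0(\nu),\qquad\lambda_2=E_1(\nu),\qquad\lambda_3=\dots=\lambda_{n+1}=E_0(\nu+1).$$
In particular, $D\sim4(1-p)^2\nu^{-2}$. Taking differences in Proposition 3.1 term by term, we get
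$$\lambda_1T=\kappa_{n-1}a_{n-1}+4p\nu+\tfrac83b\nu^{1/3}+O(1),\qquad\lambda_1=a_{n-1}+p\nu+b\nu^{1/3}+O(1).$$
Lemma 2.1 now gives
$$\lambda_1\delta=\Big(\frac{4\alpha}9-\frac{4\alpha p}3+\frac{4b}3\Big)\nu^{1/3}+O(1)=\frac{2\alpha}9(1-p)^2(2+p)\,\nu^{1/3}+O(1).$$
Hence $\delta/D\sim\frac\alpha{18}(2+p)\nu^{1/3}\sim\frac{2+p}3A_n$. ∎

## 4 An upper bound in terms of the effective dimension

Throughout this section we assume that
$$T=T(\Omega)\ge4-K_0n^{-2/3}\tag{4.1}$$
for a fixed $K_0$, on which the constants may depend. Put
$$d_i=\frac{n(r_i-1)}T,\qquad k=\sum_i(d_i-1)^2,\qquad V=\frac kn,\qquad M=\frac1n\sum_id_i^3 .$$
The $d_i$ have mean $1$ and lie in $[0,3]$ by Lemma 2.3. Hence $V\le2$ and $1\le M\le9$. Moreover,
$$D=\frac{T^2k}{n^2},\qquad M-1=\frac1n\sum_i(d_i-1)^2(2+d_i),\qquad N:=N(\Omega)=\frac n{\sqrt M}.\tag{4.2}$$
The numbers $p_i=d_i/\sqrt M$ satisfy
$$\sum_ip_i=\sum_ip_i^3=N,\qquad\sum_i(p_i-1)^2\le Ck .$$
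Their normalized second moment $\mu=N^{-1}\sum p_i^2$ satisfies $\mu\ge\frac13$ and $0\le1-\mu\le CV$.

We use the functions of Section 2 for this value of $N$, and we dilate $\Omega$ so that $\lambda_{i+1}-\lambda_1=gp_i$. Then
$$\lambda:=\lambda_1=\frac{gN}T=\frac{a\kappa_N}T\le\frac{N^2}4+CN^{4/3}.\tag{4.3}$$

In the coordinates of Lemma 2.3, let $P=\operatorname{diag}(p_i)$ and $z=|Px|^2$. The weights $\omega_i=p_i^2x_i^2/z$ add up to $1$. We set
$$E_j=\sum_ip_i^j\omega_i,\qquad W=\sum_i(p_i-1)^2\omega_i,$$
$$\ell=(\ell_1,\ell_2)=(E_1-\mu,\;E_2-1),\qquad\rho=|\ell| .$$
Then $\rho^2\le C(W+V)$. We have $\partial_iE_j=2p_i^2x_i(p_i^j-E_j)/z$, and hence $P^lx\cdot\nabla E_j=2(E_{j+l}-E_jE_l)$. Therefore every uniformly Lipschitz function $\Theta$ of $(E_1,E_2,E_3)$ satisfies
$$|\nabla\Theta|^2\le CW/z,\qquad|P^lx\cdot\nabla\Theta|\le CW\quad(l=1,2,3).\tag{4.4}$$

The subspace $\{z=0\}$ has codimension at least $N/3$, and $u$ is bounded. So the singularities at $z=0$ which occur below do not affect (2.6) or the integrations by parts.

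**Lemma 4.1.** *We have*
$$N\int zWu^2\le Ck,\qquad\int(H_0+H_1\ell_2)u^2\le Ck,\tag{4.5}$$
$$c\le\int\chi u^2\le\int\frac\chi zu^2\le C .\tag{4.6}$$

*Proof.* Lemma 2.3 with $F=x_i$ gives
$$gp_i\int x_i^2u^2\le1 .\tag{4.7}$$
Hence $Q=\sum(p_i-1)^2p_ix_i^2$ satisfies $N\int Qu^2\le Ck$. As $zW\le3Q$, the first bound follows.

Next take $F=\sqrt{p_i}\,x_i\varphi(z)$ and sum over $i$. Using $\sum p_ix_i^2=z(2-E_1)+Q$, we obtain
$$\int\varphi^2\Big[gz-N+2qE_1-q^2E_2\Big(2-E_1+\frac Qz\Big)\Big]u^2\le0 .$$
We have $2(E_1-1)=\ell_2-W$, $\ \ell_2^2\le CW$ and $\varphi^2q\le CNz$. So the factor multiplying $u^2$ equals $H_0+H_1\ell_2+O(NQ)$. This completes (4.5).

By Lemma 2.2 and the definitions,
$$H_0+H_1\ell_2\ge cN^{4/3}\ \text{ for }z\ge1,\qquad H_0+H_1\ell_2\ge(c-Cs)N^{4/3}\ \text{ for }z<1 .\tag{4.8}$$
Since $k\le CN$, it follows that $\int_{z<1}su^2\ge c$. As $s\le C(\chi+\sqrt\chi)$, we get $\int\chi u^2\ge c$.

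Finally, the field $Y_0=\frac N{2z}Px$ satisfies
$$\operatorname{div}Y_0-|Y_0|^2=\frac{N^2}{4z}-\frac{NE_1}z .$$
Expanding $\int|\nabla(\sqrt\chi\,u)+\sqrt\chi\,uY_0|^2\ge0$ and using (2.6), we get
$$\int\Big(\frac{N^2}{4z}-\frac{NE_1}z-\lambda\Big)\chi u^2\le\int_{z<1}f_2E_2u^2\le CN^{4/3}.$$
By (4.3), the bracket is at least $N^{4/3}(s/4-C)/z$. Since $\chi/z$ is bounded where $s$ is bounded, the upper bound in (4.6) follows. ∎

We now define the square. Fix smooth functions $\theta_1,\theta_2$ of $\ell$, with values in $[0,1]$, such that:

- $\theta_1=1$ for $\rho\le\frac1{20}$, and $\theta_1=0$ for $\rho\ge\frac1{10}$;
- $\theta_2=1$ for $\rho\le\frac1{10}$, and $\theta_2=0$ for $\rho\ge\frac3{20}$.

On $\{z<1\}$, put
$$G=\frac{\theta_1}{\sqrt{E_2}},\qquad b=GB-\frac{\theta_2N\ell_1}{2zE_2},\qquad Y=Y_0+bP^2x,$$
$$\vartheta=\frac{3\big(1+N\ell_2/(2H_*)\big)}{4+E_2-2GE_2}.$$
The denominator of $\vartheta$ is at least $3$. So $\vartheta$ is a smooth function of $\ell$ with $c\le\vartheta\le C$, uniformly bounded derivatives, and $\vartheta(0)=1$. Let
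$$v=\sqrt{\vartheta\chi}\,u,\qquad\xi=\nabla v+vY,\qquad S=\int_{z<1}|\xi|^2 .$$
The function $v$ vanishes for $z\ge1$. Integration by parts gives
$$\int v^2(2Y\cdot Z-\operatorname{div}Z)=2\int v\,\xi\cdot Z\tag{4.9}$$
for the fields $Z$ used below. There is no boundary term, because in each case $\chi Z$ is Lipschitz near $\{z=1\}$ and vanishes there.

All errors will be measured by
$$\mathcal R=N(W+V)\Big(z+\frac\chi z\Big)+N^{5/3}\rho^2\,\frac\chi z\qquad(z<1).$$

**Lemma 4.2.** *We have*
$$N^2\int\frac{\rho^2v^2}z\le C(k+S),\qquad\int_{z<1}\mathcal Ru^2\le Ck+CN^{-1/3}S .\tag{4.10}$$
*Let $f(z)$ be smooth on $(0,1]$, with $|f|\le CN^{4/3}(\chi+\sqrt\chi)/z$. Then*
$$\Big|\int_{z<1}f\ell_2u^2\Big|\le\frac S4+C\int_{z<1}\mathcal Ru^2 .\tag{4.11}$$

*Proof.* For $j=1,2$, let
$$Z_j=P^{j+1}x-\frac{E_{j+1}}{\max(E_1,\frac1{10})}\,Px .$$
Where $E_1\ge\frac1{10}$, the field $Z_j$ is tangent to the level sets of $z$. This region contains the support of $\theta_2$. Elsewhere $b=0$ and $W\ge c$. Together with (4.4), this gives
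$$|Z_j|^2\le CzW,\qquad|Z_j\cdot\nabla z|\le CzW,\qquad2Y\cdot Z_j-\operatorname{div}Z_j=N\ell_j+O(W).$$

Take $Z=(Z_2-2Z_1)/z$ in (4.9). Since $\ell_2-2\ell_1=W-2(1-\mu)$, we obtain, with (4.6),
$$(N-C)\int\frac{Wv^2}z\le Ck+C\Big(S\int\frac{Wv^2}z\Big)^{1/2}.$$
Hence $N\int Wv^2/z\le Ck+CS/N$. The choice $Z=\ell_jZ_j/z$ gives
$$N\int\frac{\ell_j^2v^2}z\le C\int\frac{Wv^2}z+C\Big(S\int\frac{\ell_j^2v^2}z\Big)^{1/2}.$$
These two bounds and Lemma 4.1 imply (4.10).

We turn to (4.11). The inequality $2N^{4/3}\sqrt\chi\le N+N^{5/3}\chi$, and the bound $\chi\ge c$ for $z\le\frac12$, show that
$$N^{4/3}\rho^2(\chi+\sqrt\chi)/z\le C\mathcal R .\tag{4.12}$$
As $|1-\theta_2\vartheta|\le C\rho$, we may therefore replace $f\ell_2u^2$ by $\theta_2f\ell_2v^2/\chi$.

Apply (4.9) with $Z=\theta_2fZ_2/(N\chi)$. No derivative of $f/\chi$ appears, by tangency. Thus
$$\Big|\int\frac{\theta_2f\ell_2v^2}\chi\Big|\le\frac CN\int_{z<1}|f|Wu^2+C\Big(S\int_{z<1}\frac{zf^2W}{N^2\chi}u^2\Big)^{1/2}.$$
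Both $|f|W/N$ and $zf^2W/(N^2\chi)$ are at most $C\mathcal R$, and (4.11) follows. ∎

**Proposition 4.3.** *Under assumption (4.1),*
$$\frac S2+cN^{4/3}\int_{z\ge1}u^2\le(\lambda-a)\int v^2+Ck .$$

*Proof.* On $\{z<1\}$ we have
$$\operatorname{div}Y-|Y|^2=\frac{N^2}{4z}-\frac{NE_1}z-N\ell_1b-zE_2b^2+P^2x\cdot\nabla b .$$
Since $\theta_2=1$ on the support of $G$, the terms linear in $B$ cancel in
$$-N\ell_1b-zE_2b^2=-\theta_1^2zB^2+\frac{N^2\ell_1^2}{4zE_2}(2\theta_2-\theta_2^2)\ge-zB^2 .$$
By (4.4),
$$P^2x\cdot\nabla b=2zE_2GB'+\frac{\theta_2N\ell_1}z+O\Big(W|B|+\frac{NW}z\Big).$$
Moreover, $E_1-\theta_2\ell_1=1+O(V+\rho^2)$. Lemma 2.2(iii) and the identity (2.3) therefore give
$$\chi\big(\operatorname{div}Y-|Y|^2\big)\ge a\chi-H_0+f_2+2(GE_2-1)f_1-C\mathcal R .\tag{4.13}$$
We also have
$$\big|\nabla\sqrt{\vartheta\chi}\big|^2=\vartheta E_2f_2+\chi'P^2x\cdot\nabla\vartheta+\frac{\chi|\nabla\vartheta|^2}{4\vartheta}\le\vartheta E_2f_2+C\mathcal R .\tag{4.14}$$

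Insert (2.6), (4.13) and (4.14) in the identity
$$S=\int|\nabla v|^2-\int\big(\operatorname{div}Y-|Y|^2\big)v^2 .$$
Then add the second inequality in (4.5), using (4.8) on $\{z\ge1\}$. The result is
$$S+cN^{4/3}\int_{z\ge1}u^2\le(\lambda-a)\int v^2+\int_{z<1}(\Phi+C\mathcal R)u^2+Ck,$$
where
$$\Phi(z,\ell)=(\vartheta-1)H_0-\ell_2H_1-2\vartheta(GE_2-1)f_1+\vartheta\ell_2f_2 .$$

By Lemma 2.2(ii) and the choice of $\vartheta$, we have $\Phi(1,\ell)=0$ for every $\ell$. We may thus subtract from $H_0,H_1,f_1,f_2$ their values at $z=1$. Their coefficients in $\Phi$ are smooth functions of $\ell$ which vanish at $0$ and do not depend on $\ell_1$ near $0$.

Taylor's formula, Lemma 2.2(ii) and (4.12) now give $\Phi=f(z)\ell_2+O(\mathcal R)$, with $f$ as in Lemma 4.2. The assertion follows from (4.10) and (4.11). ∎

## 5 A bound for the number of small gaps

In this section we consider a sequence of sets $\Omega\subset\mathbb R^n$, $n\to\infty$, with
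$$D>0,\qquad\delta\le A_nD .\tag{5.1}$$
Lemma 2.3 gives $D\le36/n$, so (4.1) holds with an absolute $K_0$. By (4.2), (4.3) and Lemma 2.1, we have $\lambda-a\le Cn^2\delta\le Ckn^{1/3}$. Proposition 4.3 thus yields
$$S+N^{4/3}\int_{z\ge1}u^2\le Ckn^{1/3}.\tag{5.2}$$

After passing to a subsequence, we may assume that $V\to V_\infty$. Fix $\varepsilon\in(0,\frac1{10})$, on which the constants may now depend. Put
$$t_*=\begin{cases}1-\varepsilon&\text{if }V_\infty=0,\\ p_n&\text{if }V_\infty>0,\end{cases}\qquad J=\{i:p_i<t_*\}.$$
In both cases $|J|\le Ck$. Also $t_*\le p_n$, because $\sum p_i^3=\sum p_i$ forces $p_n\ge1$. Let
$$\mathsf a_i=\partial_i+\tfrac12gp_ix_i .$$

**Lemma 5.1.** *For each $\eta>0$ and all large $n$, there is $w\in H^1_0(\Omega)$ with $0\le w\le u$ such that*
$$\|w\|_2^2\ge1-\eta,\qquad\sum_{i\in J}\|\mathsf a_iw\|_2^2\le C_\eta\,kn^{1/3}.$$

*Proof.* If $V_\infty>0$, take $w=u$. Indeed, by (4.7),
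$$\sum_{i=1}^n\|\mathsf a_iu\|_2^2=\lambda-\frac{gN}2+\frac{g^2}4\int zu^2\le\lambda\Big(1-\frac T4\Big)\le Cn^{4/3}.$$

Now let $V_\infty=0$. We first show that $u^2$ is concentrated where $s$ is bounded away from $0$ and $\infty$. By (5.2), $\int_{z\ge1}u^2\to0$. By (4.6), $\int_{s>s_1}u^2\le C/s_1$ for $s_1\ge1$. It remains to estimate $m(t)=\int_{0<s<t}u^2$.

Let $\beta\ge0$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $Z=\beta(s/t)Px/(1-z)$ we have
$$(1-z)^2(2Y\cdot Z-\operatorname{div}Z)=2zE_1\Big[\beta\,\big((1-z)b-1\big)+\frac st\beta'\Big].$$
Let $t$ be smaller than a suitable absolute constant. By Lemma 2.2(iii), on $\{0<s<2t\}$ the right-hand side is at least
$$c\,\mathbf 1_{\{s<t\}}-C\,\mathbf 1_{\{t\le s<2t\}}-C\rho^2-CN(1-z)\rho .$$
On this set $v^2/(1-z)^2$ is comparable to $N^{4/3}u^2$. Apply (4.9) and the Cauchy–Schwarz inequality, and use (4.5), (4.10) and (5.2). We obtain
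$$m(t)\le C\big(m(2t)-m(t)\big)+C\sqrt V,$$
with $C$ independent of $t$. Summing this over $t,2t,\dots,2^{L-1}t$ shows that $\limsup_nm(t)\le C/L$ whenever $2^Lt$ is small.

Consequently there is a smooth function $\phi(s)$ with values in $[0,1]$, compactly supported in $(0,\infty)$ and independent of $n$, such that $w=\phi u$ has $\|w\|_2^2\ge1-\eta$. On the support of $\phi$, the function $\vartheta\chi$ is bounded above and below, and
$$|g-N/z|\le C_\eta N^{1/3},\qquad|b|\le C_\eta\big(N^{2/3}+N\rho\big).$$
Write $w=\phi\,(\vartheta\chi)^{-1/2}v$ and $\nabla v=\xi-vY$. Then
$$|\mathsf a_iw|\le C_\eta\Big(|\xi_i|+\big(N^{2/3}+N\rho\big)p_i|x_i|v+|\partial_i\vartheta|\,v\Big).$$
Since $\sum_{i\in J}p_i^2x_i^2\le Cz\min(W,1)$, we conclude that
$$\sum_{i\in J}\|\mathsf a_iw\|_2^2\le C_\eta\Big(S+N^{4/3}\int zWu^2+N^2\int\frac{\rho^2v^2}z\Big).$$
The claim follows from (4.5), (4.10) and (5.2). ∎

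**Proposition 5.2.** *The set $I_2=\{i:2p_i<t_*-\varepsilon\}$ satisfies $|I_2|=o(k)$.*

*Proof.* Fix a large integer $L$ and put $\gamma=\varepsilon/L$. Divide $[t_*-\varepsilon,t_*)$ into $L$ intervals of length $\gamma$. One of them, say $[t-\gamma,t)$, contains at most $|J|/L$ of the $p_i$. Let $I=\{i:p_i<t-\gamma\}$, so that $I_2\subset I\subset J$. As $t\le p_n$,
$$\#\{j:\lambda_j<\lambda+gt\}\le1+|I|+|J|/L .\tag{5.3}$$
We shall construct almost $1+|I|+|I_2|$ trial functions below this level. They may be complex valued.

Let $\eta$ and $\varepsilon_1$ be small. For each $i\in I$ we choose an orthogonal projection $\Pi_i$ acting in the variable $x_i$, and a Hilbert space $X_i$ of functions of $x_i$. The dimension of $X_i$ is $2$ if $i\in I_2$, and $1$ otherwise. For $h\in X_i$ we require
$$\Pi_ih\Pi_i=0,\qquad\Pi_i|h|^2\Pi_i=\|h\|^2\Pi_i,\qquad\Pi_i|h'|^2\Pi_i\le g\big(t-\tfrac\gamma2\big)\|h\|^2\Pi_i,\tag{5.4}$$
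and $|h|+g^{-1/2}|h'|\le C_L\|h\|$. Put $\tau_i=\|(1-\Pi_i)w\|_2^2$, with $w$ from Lemma 5.1.

- If $p_i>\varepsilon_1$, let $\Pi_i$ project onto $e^{-gp_ix_i^2/4}$. Approximate the first two nonconstant Hermite polynomials, in the Gaussian $H^1$ norm, by bounded Lipschitz functions of mean zero. Evaluate these at $\sqrt{gp_i}\,x_i$, and let $X_i$ be spanned by both if $i\in I_2$, and by the first otherwise. With the Gaussian $L^2$ norm, (5.4) holds once the approximation is close enough in terms of $L$. Moreover, $\tau_i\le\|\mathsf a_iw\|_2^2/(g\varepsilon_1)$.

- If $p_i\le\varepsilon_1$, then $i\in I_2$. Let $\Pi_i$ project onto the frequencies of modulus less than $\sqrt g/4$, and let $X_i$ have the orthonormal basis $e^{\pm\sqrt{-1}\sqrt g\,x_i/2}$. Then (5.4) holds, and
$$\tau_i\le\frac{16}g\|\partial_iw\|_2^2\le\frac{16}g\|\mathsf a_iw\|_2^2+8\varepsilon_1 .$$

By Lemma 5.1,
$$\tau:=\sum_{i\in I}\tau_i\le C\varepsilon_1k+o(k).\tag{5.5}$$

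Discard the indices with $\tau_i>\eta^2$, of which there are at most $\tau/\eta^2$. For $h=(h_i)$ in the orthogonal sum of the remaining spaces $X_i$, let $\mathsf A=\sum h_i\Pi_i$. Operators acting in different variables commute. Hence, by (5.4),
$$\|\mathsf Aw\|_2^2\ge\langle[\mathsf A^*,\mathsf A]w,w\rangle=\sum_i\Big(\|h_i\Pi_iw\|_2^2-\|\Pi_i\bar h_i(1-\Pi_i)w\|_2^2\Big)\ge(1-C_L\eta)\|h\|^2 .$$
Also $\langle\mathsf Aw,w\rangle=\sum\langle h_i\Pi_iw,(1-\Pi_i)w\rangle$. So the linear map
$$h\mapsto\Big(\sum_ih_i(1-\Pi_i)w,\ \langle\mathsf Aw,w\rangle\Big)$$
has squared Hilbert–Schmidt norm at most $C_L\tau$. Its operator norm is therefore at most $\eta$ on a subspace of codimension at most $C_L\tau/\eta^2$.

For $h$ in this subspace and $F=c_0+\sum h_i(x_i)$, we obtain
$$\int|F|^2u^2\ge\|Fw\|_2^2\ge(1-C_L\eta)\big(|c_0|^2+\|h\|^2\big).$$
On the other hand, (5.4), $\tau_i\le\eta^2$ and $\int(u^2-w^2)\le\eta$ give
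$$\int|\nabla F|^2u^2=\sum_i\int|h_i'|^2u^2\le g\big(t-\tfrac\gamma2+C_L\eta\big)\|h\|^2 .$$

Choose $\eta$ small in terms of $L$. By (2.6) and the min-max principle, there are then at least $1+|I|+|I_2|-C_L\tau/\eta^2$ eigenvalues below $\lambda+gt$. Comparison with (5.3) and (5.5) gives
$$\limsup_{n\to\infty}\frac{|I_2|}k\le\frac CL+\frac{C_L\,\varepsilon_1}{\eta^2}.$$
Let $\varepsilon_1\to0$, and then $L\to\infty$. ∎

## 6 Proof of the main result

Part (ii) of Theorem 1.1 is Corollary 3.2.

For part (i), the assumption $T\ge3$ and Lemma 2.3 give $d_i\le3$, so $N=N(\Omega)\ge n/3$. We may assume that $T>\kappa_N$. Then (4.1) holds with an absolute $K_0$, by Lemma 2.1. Proposition 4.3 and (4.6) yield $\lambda\ge a-Ck$. By (4.3) and (4.2),
$$T=\frac{a\kappa_N}\lambda\le\kappa_N+\frac{Ck}{n^2}\le\kappa_N+CD .$$

It remains to prove part (iii). Letting $p\downarrow\frac12$ in part (ii), we see that $\limsup B_n/A_n\le\frac56$. Suppose that the lower limit is smaller than $\frac56$. Then there are $\varepsilon_0>0$ and sets $\Omega\subset\mathbb R^n$, with $n\to\infty$ along a subsequence, such that $D>0$ and
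$$\delta\le\big(\tfrac56-\varepsilon_0\big)A_nD .\tag{6.1}$$
These sets satisfy (5.1), and we use the notation of Section 5. Integrating the expansion of $d\kappa_N/dN$ from $N=n/\sqrt M$ to $n$, we get
$$\kappa_n-\kappa_N=(1+o(1))\,\frac{4\alpha}3\Big(\frac n2\Big)^{-2/3}\big(M^{1/3}-1\big).$$
By (4.2) and $T\to4$, we also have
$$A_nD=(1+o(1))\,\frac{4\alpha}3\Big(\frac n2\Big)^{-2/3}V .$$
Since $A_n\to\infty$, part (i) gives
$$\frac\delta{A_nD}\ge\frac{M^{1/3}-1}V-o(1).\tag{6.2}$$

Suppose first that $V_\infty=0$. By Proposition 5.2, all but $o(k)$ of the indices satisfy $d_i\ge p_i\ge\frac12-\varepsilon$. Hence (4.2) yields
$$M-1\ge\big(\tfrac52-\varepsilon-o(1)\big)V .$$
Since $\varepsilon$ is arbitrary and $M\to1$, the right-hand side of (6.2) has lower limit at least $\frac56$.

Suppose now that $V_\infty>0$. Along a further subsequence, $d_n$ converges to a limit $d_\infty$, and the empirical distribution of the numbers $d_i-1$ converges to the law of a random variable $X$. This variable has mean $0$ and variance $V_\infty$. By Proposition 5.2, applied for every $\varepsilon$, we have $1+X\in[d_\infty/2,d_\infty]$. Equivalently,
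$$-\beta\le X\le1-2\beta,\qquad\text{where }\beta=1-d_\infty/2\in(0,\tfrac12).$$
Thus $V_\infty\le\beta(1-2\beta)$. This implies $V_\infty\le\frac18$ and $\beta\le\frac12-V_\infty$. From $\mathbb E\big[(X+\beta)(X-V_\infty/\beta)^2\big]\ge0$ we deduce
$$\mathbb EX^3\ge\frac{V_\infty^2}\beta-\beta V_\infty\ge3V_\infty^2-\frac{V_\infty}2 .$$
Therefore
$$\lim M=1+3V_\infty+\mathbb EX^3\ge1+\tfrac52V_\infty+3V_\infty^2\ge\big(1+\tfrac56V_\infty\big)^3 .$$
Again the right-hand side of (6.2) has lower limit at least $\frac56$.

In both cases we contradict (6.1). Hence $B_n/A_n\to\frac56$, and the asymptotic formula for $B_n$ follows from Lemma 2.1. ∎

## References

[1] M. S. Ashbaugh and R. D. Benguria, A sharp bound for the ratio of the first two eigenvalues of Dirichlet Laplacians and extensions, *Ann. of Math.* 135 (1992), 601–628.

[2] M. S. Ashbaugh and R. D. Benguria, More bounds on eigenvalue ratios for Dirichlet Laplacians in $n$ dimensions, *SIAM J. Math. Anal.* 24 (1993), 1622–1651.

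[3] V. M. Babič and V. S. Buldyrev, *Short-Wavelength Diffraction Theory: Asymptotic Methods*, Springer, 1991.

[4] Chen and Yang, preprint, arXiv:2612.32641v2 (2026), as reported in [6].

[5] M. L. Gorodetsky and A. E. Fomin, Geometrical theory of whispering-gallery modes, *IEEE J. Sel. Top. Quantum Electron.* 12 (2006), 33–39.

[6] L.-H. Huang, Z. Song, Y. Zhou and W. Zou, On the Payne–Pólya–Weinberger conjecture for the sum of Dirichlet eigenvalue ratios, arXiv:2612.39193 (2026).

[7] Y. Li, Q. Tang and H. Zhang, The Ashbaugh–Benguria reciprocal-gap conjecture for Dirichlet eigenvalues, arXiv:2607.01135 (2026).

[8] F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.

[9] L. E. Payne, G. Pólya and H. F. Weinberger, On the ratio of consecutive eigenvalues, *J. Math. and Phys.* 35 (1956), 289–298.
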